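\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\pD}{{}^p\!D}
\newcommand{\RHHom}{R\mathcal{H}om}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

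\numberwithin{equation}{section}

\begin{document}

\title[On Drinfeld's theorem]{A simpler proof of Drinfeld's theorem
on Kashiwara's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

\subsection{}
Kashiwara \cite{K} conjectured that three theorems about perverse
sheaves of geometric origin hold for all semisimple perverse sheaves on
complex varieties. Drinfeld \cite{Dr} deduced this from a conjecture of
de Jong \cite{dJ} by taking each of the three statements to
characteristic $p$. We give a simpler proof of his theorem. The main
point is that {\it the second and third statements follow from the
first\,} by short topological arguments which preserve the rank. So only
the first has to be reduced modulo $p$, and this can be done using
ordinary truncations in place of perverse ones.

\subsection{Kashiwara's conjecture}
Varieties are separated and defined over $\BC$. Sheaves on them are
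taken in the classical topology, are algebraically constructible, and
have coefficients in a field $F$ of characteristic $0$. A complex is
{\it semisimple\,} if it is a direct sum of shifts of irreducible
perverse sheaves. For a semisimple perverse sheaf $M$ on a variety $X$
the conjecture says the following.

\smallskip

1. For every proper $\pi:X\to Y$ the complex $\pi_*M$ is semisimple.

2. If moreover $u$ is the first Chern class of a $\pi$-ample line
bundle, then $u^k:\pH^{-k}\pi_*M\to\pH^k\pi_*M$ is invertible for all
$k>0$.

3. For every regular function $f$ on $X$ the perverse sheaf
$\gr^W\Psi_fM$ is semisimple. Here $\Psi_f$ denotes nearby cycles, and
$W$ is the monodromy filtration of $N=T_u-1$, where $T_u$ is the
unipotent part of the monodromy $T$.

\smallskip

An irreducible perverse sheaf is a shifted local system on a dense open
subset of its support. By its {\it rank\,} we mean the rank of this
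local system.

\subsection{Conjecture dJ($n$)}
Let $U_0$ be a normal, geometrically irreducible scheme of finite type
over $\BF_q$, and $\BF$ a finite field of characteristic prime to $q$.
Let $\rho:\pi_1(U_0)\to GL(n,\BF[[t]])$ be a continuous representation
whose reduction $\bar\rho$ modulo $t$ is absolutely irreducible on
$\pi_1(U_0\otimes\bar\BF_q)$. Then the restrictions of $\rho$ and
$\bar\rho$ to $\pi_1(U_0\otimes\bar\BF_q)$ are conjugate under
$GL(n,\BF[[t]])$.

\subsection{Main Theorem} \label{main}
(Drinfeld.) {\it If dJ($n$) holds, then statements 1, 2 and 3 are true
for every irreducible perverse sheaf of rank $n$.}

\subsection{}
De Jong's conjecture was proved by Gaitsgory \cite{G} for $\BF$ of odd
characteristic, and under other hypotheses by B\"ockle and Khare
\cite{BK}. We do not use these results. Kashiwara's conjecture also has
an analytic proof, through the theory of twistor $\mathcal D$-modules of
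Sabbah \cite{Sa} and Mochizuki \cite{Mo}. The later arguments known to
us treat special cases: rank one (Budur and Wang \cite{BW}), local
systems on smooth projective varieties (Wei and Yang \cite{WY}),
arithmetic sheaves (Zurbuchen \cite{Z}), and sheaves of geometric origin
(Wen \cite{W}). De Jong and Esnault \cite{dJE} used Drinfeld's method to
show that pull-backs of semisimple local systems are semisimple.

\subsection{}
Like \cite{Dr}, we rely on Lafforgue's purity theorem and on the
decomposition theorem over finite fields. The following ingredients of
\cite{Dr} are no longer needed:
\begin{itemize}
\item Gabber's theorem on the weights of nearby cycles, and the hard
Lefschetz theorem over finite fields;
\item \'etale nearby cycles, their behaviour over an arithmetic base,
and the derived categories over $O[[\BZ_l(1)]]$ that record their
monodromy;
\item perverse sheaves over rings other than fields of characteristic
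$0$, and with them flatness of perverse sheaves and ``very good
models'';
\item the Galois action on deformation spaces in characteristic $0$.
\end{itemize}
In exchange we use some classical facts: the Sebastiani--Thom
isomorphism for $f+x^2$, the specialization theorems for tame coverings
and their cohomology, and Cassels's embedding theorem.

\subsection{}
The plan of the proof of statement 1, including the fixed point argument
of \ref{choice}--\ref{fixed}, is Drinfeld's, and the dimension count in
it goes back to \cite{dJ}. The finite sets of \ref{Sigma} and the
d\'evissage that uses them come from \S\S2.2 and 6.1 of \cite{BBD}. The
maps $i^!\to i^*$ of \S\ref{constr} are the intersection forms of de
Cataldo and Migliorini, see \cite{dCM}. It is known that semisimplicity
implies hard Lefschetz, by an argument with hyperplane sections
(\cite{BBD}, 5.4.11--5.4.15; see also \cite{W}). The shorter argument of
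\S\ref{lefschetz} is a variant of the familiar example of the cone over
a projective variety. We have not found the implication
$1\Rightarrow3$ of \S\ref{nearby} in the literature.

\subsection{Conventions}
All functors are derived. We write $\cH^k$ and $\tau_{<k}$ for ordinary
cohomology sheaves and truncations, and $\pH^k$ for perverse cohomology.
Nearby and vanishing cycles $\Psi_f,\Phi_f$ are shifted so as to
preserve perversity. For a group $G$ we denote by $G^{(p')}$ the limit
of its finite (continuous) quotients of order prime to $p$. Except in
\ref{fields}, the field $F$ is algebraically closed.

\section{Outline of the proof}

Here we deduce Theorem \ref{main} from four lemmas, which are proved in
\S\S\ref{constr}--\ref{nearby}. Let Dec($n$) be the assertion that
statement 1 holds for all proper $\pi$ and all irreducible $M$ of rank
$n$, with $F$ algebraically closed. In \ref{setup}--\ref{fixed} we show
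that dJ($n$) implies Dec($n$).

\subsection{} \label{setup}
Given $\pi:X\to Y$ and $M$, replace $X$ by the support of $M$. Choose
algebraic Whitney stratifications of $X$ and $Y$, with connected strata,
such that $M$ is lisse along the strata and $\pi$ maps each stratum
submersively to a stratum \cite{V}. For a local system $L$ on a stratum
$S$ let $\IC(L)$ be the intermediate extension of $L[\dim S]$.

Let $U\subset X$ be the open stratum and $\Gamma=\pi_1(U(\BC))$, a
finitely generated group. A representation $\rho$ of $\Gamma$ defines a
local system $L_\rho$ on $U$. We must show that
$$K(\rho):=\pi_*\IC(L_\rho)$$
is semisimple for every irreducible $\rho:\Gamma\to GL(n,F)$.

The absolutely irreducible representations $\Gamma\to GL(n)$ form a
scheme $\Rep$ of finite type over $\BZ$. It is a $PGL(n)$-torsor over a
scheme $\cM$ of finite type over $\BZ$, see \cite{N}. Let $A$ be a
complete Noetherian local ring with finite residue field. By Lang's
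theorem and Hensel's lemma $PGL(n)$-torsors over $A$ are trivial, so
$\cM(A)$ is the set of conjugacy classes in $\Rep(A)$.

\subsection{Lemma} \label{constrlemma}
{\it There is a constructible subset $\Bad\subset\cM\otimes\BQ$ such
that, for every $F$ and every $\rho\in\Rep(F)$, the complex $K(\rho)$
fails to be semisimple if and only if $\rho$ maps to a point of $\Bad$.}

\subsection{}
Let $\BF$ be a finite field of characteristic $l$, with ring of Witt
vectors $W(\BF)$, and let $\bar\rho:\Gamma\to GL(n,\BF)$ be a
representation. A {\it lift\,} of $\bar\rho$ is a representation
$\rho:\Gamma\to GL(n,O)$ with reduction $\bar\rho$, where
$O\subset\bar\BQ_l$ is the ring of integers of a finite extension of
$W(\BF)[1/l]$. We form $K(\rho)$ with $F=\bar\BQ_l$. If a prime $p$ does
not divide $l\cdot|GL(n,\BF)|$, then every lift factors through
$\Gamma^{(p')}$.

\subsection{Lemma} \label{modellemma}
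{\it Given $\bar\rho$, there exist a prime $p\nmid l\cdot|GL(n,\BF)|$, a
proper morphism $\pi_0:X_0\to Y_0$ of schemes of finite type over
$\BF_p$, a smooth geometrically connected open $U_0\subset X_0$, and an
isomorphism $\Gamma^{(p')}\simeq\pi_1(U_s)^{(p')}$ with the property
below. Here the subscript $s$ denotes base change from $\BF_p$ to
$\bar\BF_p$.

For a lift $\rho$ of $\bar\rho$ let $L_{\rho,s}$ be the corresponding
lisse $\bar\BQ_l$-sheaf on $U_s$, and put
$K_s(\rho)=\pi_{s*}\IC(L_{\rho,s})$. Then $K(\rho)$ is semisimple if and
only if $K_s(\rho)$ is.}

\subsection{} \label{choice}
Suppose that $\Bad\ne\emptyset$, and let $Z$ be its closure in $\cM$,
with the reduced structure. Since $\Bad$ is constructible, $Z$ has a
non-empty open subset $Z^\circ$, smooth over $\BZ$, with
$Z^\circ\otimes\BQ\subset\Bad$. Take a closed point $z$ of $Z^\circ$,
with residue field $\BF$ of characteristic $l$, and put
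$$A=\widehat\cO_{Z,z}\simeq W(\BF)[[x_1,\dots,x_m]].$$
The morphism $\Spec A\to\cM$ comes from a representation
$\rho_A:\Gamma\to GL(n,A)$. Apply Lemma \ref{modellemma} to its
reduction $\bar\rho$. By the choice of $z$,
\begin{equation} \label{allbad}
K_s(\alpha\rho_A)\text{ is not semisimple for any local
$W(\BF)$-homomorphism }\alpha:A\to O .
\end{equation}

\subsection{} \label{frob}
The profinite group $GL(n,A)$ has order prime to $p$, so its
representations of $\Gamma$ are the same as its continuous
representations of $\pi_1(U_s)$. Choose $\varphi\in\pi_1(U_0)$ over the
Frobenius element and write
$\rho^\varphi(\gamma)=\rho(\varphi\gamma\varphi^{-1})$. The set
$\Hom(\Gamma,GL(n,\BF))$ is finite. Replacing $\varphi$ by a power and
$\BF_p$ by the corresponding extension $\BF_q$, we may therefore assume
that $\bar\rho^\varphi=\bar\rho$.

We claim that the morphism $\Spec A\to\cM$ defined by $\rho_A^\varphi$
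factors through $Z$. Let $\alpha$ be as in (\ref{allbad}). The complex
$K_s(\alpha\rho_A^\varphi)$ is conjugate to $K_s(\alpha\rho_A)$ under
$\Gal(\bar\BF_q/\BF_q)$, so it is not semisimple. As
$\alpha\rho_A^\varphi$ is a lift of $\bar\rho$, Lemma \ref{modellemma}
shows that it defines an $O$-point of $Z$. The kernels of all the
$\alpha$ intersect in $0$, and the claim follows. We thus obtain a local
$W(\BF)$-endomorphism $\sigma$ of $A$ such that $\sigma\rho_A$ is
conjugate to $\rho_A^\varphi$.

\subsection{} \label{fixed}
Since $\dim A=m+1$, the quotient of $A$ by the $m$ elements
$\sigma(x_i)-x_i$ has dimension at least $1$. Choose a one-dimensional
integral quotient of it and let $B$ be its normalization. This is a
complete discrete valuation ring with finite residue field $\BF'$. The
map $\beta:A\to B$ satisfies $\beta\sigma=\beta$, so
$\rho_B:=\beta\rho_A$ satisfies $\rho_B^\varphi=g\rho_Bg^{-1}$ for some
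$g\in GL(n,B)$. Sending $\varphi$ to $g$ extends $\rho_B$ continuously
to $\pi_1(U_0\otimes\BF_q)=\pi_1(U_s)\rtimes\widehat\BZ$.

If $B$ has characteristic $l$, then $B\simeq\BF'[[t]]$, and by dJ($n$)
the representation $\rho_B$ of $\Gamma$ is conjugate to $\bar\rho$. So
$\Spec B\to\cM$ factors through $z$, that is, $\beta$ kills the maximal
ideal of $A$. This is impossible because $\dim\beta(A)=1$.

Hence $B$ has characteristic $0$, and $\rho_B$ is a lift of $\bar\rho$
whose sheaf on $U_s$ is irreducible and descends to $\BF_q$. We now use
two theorems.
\begin{itemize}
\item A geometrically irreducible lisse $\bar\BQ_l$-sheaf on a smooth
variety over $\BF_q$ is pure up to a twist by a character of
$\Gal(\bar\BF_q/\BF_q)$ (\cite{L}, Proposition VII.7; see also
\cite{D3}, \S1).
\item Intermediate extension and proper direct image preserve purity,
and a pure complex is semisimple over $\bar\BF_q$ (\cite{BBD}, 5.3.2,
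5.1.14, 5.3.8, 5.4.5).
\end{itemize}
They show that $K_s(\rho_B)$ is semisimple, which contradicts
(\ref{allbad}). So $\Bad$ is empty and Dec($n$) holds.

\subsection{Lemma} \label{HLlemma}
{\it Dec($n$) implies statement 2 for irreducible $M$ of rank $n$.}

\subsection{Lemma} \label{Psilemma}
{\it Dec($n$) implies statement 3 for irreducible $M$ of rank $n$.}

\subsection{} \label{fields}
This proves Theorem \ref{main} for algebraically closed $F$. Now let $F$
be arbitrary. A complex is semisimple if and only if its perverse
truncation triangles split and its perverse cohomology sheaves are
semisimple. So semisimplicity passes to direct summands. It also
descends from $\bar F$ to $F$, because $\Hom$ commutes with extension of
scalars. Hence it suffices to prove the three statements for
$M\otimes\bar F$, which is a sum of irreducible perverse sheaves of one
rank $n'$ dividing $n$. It remains to see that Dec($n$) implies
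Dec($n'$).

Let $M'$ be irreducible of rank $n'$ over $\bar F$, and take an
irreducible local system $E$ of rank $n/n'$ on $\BC\setminus\{0,1\}$.
Then $M'\boxtimes E[1]$ is irreducible of rank $n$, so
$\pi_*M'\boxtimes E[1]$ is semisimple. Its irreducible constituents have
the form $P\boxtimes E[1]$ with $P$ irreducible. Restricting to
$Y\times\{2\}$ we find that $(\pi_*M')^{\oplus n/n'}$, and hence
$\pi_*M'$, is semisimple. \hfill\qedsymbol

\section{Constructibility} \label{constr}

\subsection{} \label{standard}
We keep the stratifications of \ref{setup} and write $i_S$ for the
inclusion of a stratum $S$. The {\it standard operations\,} are $\pi_*$,
the ordinary truncations, and the functors $i^*,i^!,i_*,i_!$ for
inclusions $i$ between locally closed unions of strata. They preserve
the property of being lisse along the strata.

Intermediate extension is a composition of standard operations. Indeed,
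let $L$ be a local system on a stratum $S\subset Y$ of dimension $d$.
Let $Y_r$ be the union of the strata of dimension $\ge r$, and
$j_r:Y_{r+1}\to Y_r$ the inclusion. Extend $L$ by zero to $Y_d$.
Deligne's formula (\cite{BBD}, 2.1.11) says that
\begin{equation} \label{deligne}
\IC(L)=\tau_{<0}\,j_{0*}\;\tau_{<-1}\,j_{1*}\cdots
\tau_{<1-d}\,j_{d-1\,*}\,(L[d]).
\end{equation}
The same holds on $X$.

For a complex $K$ on $Y$, lisse along the strata, put
$$I_S^k=\im\bigl(\cH^{k-\dim S}i_S^!K\to\cH^{k-\dim S}i_S^*K\bigr),
\qquad K^\sharp=\bigoplus_{S,k}\IC(I_S^k)[-k].$$

\subsection{Lemma} \label{criterion}
{\it $K$ is semisimple if and only if all the local systems $I_S^k$ are
semisimple and $K\simeq K^\sharp$.}

\begin{proof}
The conditions are clearly sufficient. If $K$ is semisimple, its
irreducible summands are lisse along the strata. So they have the form
$\IC(L)[-a]$, with $L$ an irreducible local system on a stratum $S'$,
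and we may assume that $K$ is one of them. For $S\ne S'$ the complex
$i_S^*\IC(L)$ lies in degrees $<-\dim S$ and $i_S^!\IC(L)$ lies in
degrees $>-\dim S$. Hence $I_{S'}^a=L$ and all the other $I_S^k$ vanish.
\end{proof}

Formula (\ref{deligne}), the lemma and its proof also apply to
$\bar\BQ_l$-complexes over $\bar\BF_p$, provided that the strata are
smooth and connected and the complexes which occur are lisse along them.

\subsection{Proof of Lemma \ref{constrlemma}}
Let $A$ be a finitely generated integral $\BQ$-algebra and
$\rho\in\Rep(A)$. To {\it localize\,} will mean to invert a nonzero
element of $A$. We show that after localizing, $K(\rho\otimes_AF)$ is
semisimple either for all homomorphisms $A\to F$ or for none. By
Noetherian induction, semisimplicity then fails exactly on a
constructible subset of $\Rep\otimes\BQ$. This subset is stable under
conjugation, and we take for $\Bad$ its image in $\cM$, which is
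constructible by Chevalley's theorem.

We may assume that $A$ is regular. Using (\ref{deligne}) as the
definition of $\IC$, form $K=K(\rho)$, $I_S^k$ and $K^\sharp$ with
coefficients in $A$. The functors $\pi_*,i^*,i^!,i_*,i_!$ and $R\Hom$
preserve finite generation of cohomology and commute with
$\otimes^L_AF$, since they can be computed from finite triangulations
(see \cite{KS}, Chapter VIII). Truncation of a complex commutes with
$\otimes^L_AF$ if its cohomology sheaves have free stalks. The image of
a map between local systems with free stalks commutes with $\otimes_AF$
if the cokernel has free stalks. Only finitely many finitely generated
$A$-modules are involved. Localize so that all of them are free, as well
as the stalks of $I_S^k$ and the cohomology of $R\Hom(K,K^\sharp)$. Then
the formation of $K$, $I_S^k$, $K^\sharp$ and $H:=\Hom(K,K^\sharp)$
commutes with every $A\to F$. We examine the two conditions of Lemma
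\ref{criterion}.

Let $J$ be a stalk of $I_S^k$ and $\Lambda\subset\End J$ the $A$-span of
the monodromy group. Localize so that $\Lambda$ and $(\End J)/\Lambda$
are free. In characteristic $0$ the radical of the algebra
$\Lambda\otimes F\subset\End(J\otimes F)$ is the kernel of the form
$\tr(ab)$. So $I_S^k\otimes F$ is semisimple if and only if the
discriminant of this form on $\Lambda$ is nonzero in $F$. After
localizing, the discriminant is zero or a unit.

An element of $H\otimes F$ is an isomorphism if and only if it induces
one on the direct sum of the cohomology stalks at one point of each
stratum. If these sums have different ranks for $K$ and $K^\sharp$, this
never happens. Otherwise it is the nonvanishing of a determinant, which
is a polynomial on $H$ with coefficients in $A$. As $F$ is infinite, an
isomorphism exists if and only if some coefficient is nonzero in $F$.
After localizing, each coefficient is zero or a unit. \hfill\qedsymbol

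\section{A model over $\BZ_p$} \label{models}

In Lemma \ref{modellemma} one prime $p$ must serve for all lifts of
$\bar\rho$. This is possible because, modulo $l$, the construction of
$K(\rho)$ and $K(\rho)^\sharp$ involves only finitely many irreducible
local systems.

\subsection{} \label{Sigma}
By the {\it basic maps\,} of a stratum $S$ we mean $i_S$ and, if
$S\subset X$, also $\pi\circ i_S$. For each stratum $S$ of $X$ or $Y$
choose a finite set $\Sigma_S$ of irreducible $\BF_l$-local systems on
$S$ so that:

(i) $\Sigma_U$ contains the constituents of $\bar\rho$, viewed as a
representation over $\BF_l$;

(ii) if $\cG\in\Sigma_S$ and $g$ is a basic map of $S$, then on each
stratum $S'$ the cohomology sheaves of $g_*\cG$ are successive
extensions of members of $\Sigma_{S'}$.

\noindent To do so, go through the strata of $X$ and then those of $Y$,
in order of decreasing dimension. Condition (ii) for $S$ adds finitely
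many members to the sets of later strata and none to the others.

\subsection{} \label{spread}
Choose for each stratum a smooth compactification whose boundary is a
divisor with normal crossings. Spread out $\pi$, the stratifications,
these compactifications and the members of the $\Sigma_S$ over a
finitely generated ring $R\subset\BC$, so that the compactifications are
smooth and proper over $R$ and their boundaries have relative normal
crossings. Invert in $R$ the integers $l$, $|GL(n,\BF)|$, and
$|GL(r,\BF_l)|$ for the ranks $r$ of all members of the $\Sigma_S$.

By Deligne's generic base change theorem (\cite{D1}, Theorem 1.9), after
inverting a nonzero element of $R$ the finitely many complexes $g_*\cG$
in (ii) are bounded and constructible, and their formation commutes with
every base change $R\to R'$. Enlarging $R$, we may then assume that (ii)
holds over $R$.

A finitely generated integral ring of characteristic $0$ embeds into
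$\BZ_p$ for some $p$, by \cite{C}. Fix such an embedding of $R$, and
extend $R\subset\BC$ to an embedding $\bar\BQ_p\subset\BC$. Define
$\pi_0,X_0,Y_0,U_0$ by reduction modulo $p$. Let $V\subset\bar\BQ_p$ be
the strict henselization of $\BZ_p$. The {\it two fibres\,} of an object
over $V$ are its base changes to $\BC$ and to $\bar\BF_p$.

Each stratum $S_V$ is the complement of a relative normal crossings
divisor in a smooth proper $V$-scheme with connected geometric fibres.
So the specialization theorems apply to it:

(S1) the maps $\pi_1(S_\BC)^{(p')}\to\pi_1(S_V)^{(p')}\leftarrow
\pi_1(S_s)^{(p')}$ are isomorphisms (\cite{SGA1}, XIII, 2.9--2.10);

(S2) for a lisse $l$-adic sheaf on $S_V$ whose monodromy group has order
prime to $p$, restriction to either fibre is an isomorphism on
cohomology (\cite{D1}, Appendix).

\subsection{}
Call a lisse $\bar\BQ_l$-sheaf $L$ on $S_V$ {\it admissible\,} if it has
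a lattice $L^\circ$, over some $O$, such that the $\BF_l$-sheaf
$L^\circ/l$ is a successive extension of members of $\Sigma_S$. Its
monodromy group then has order prime to $p$. As the members of
$\Sigma_S$ are irreducible, lisse subquotients and extensions of
admissible sheaves are admissible.

A bounded complex on a locally closed union of strata over $V$ is
{\it admissible\,} if its cohomology sheaves are admissible on each
stratum. These complexes form a triangulated category, generated by the
$i_{S!}L$ with $L$ admissible.

\subsection{Lemma} \label{adm}
{\it (a) The standard operations preserve admissibility, and on
admissible complexes they commute with restriction to the two fibres.

(b) On admissible complexes, restriction to either fibre is fully
faithful.}

\begin{proof}
(a) This is clear for $i^*$, $i_!$ and truncations. Let $L$ be
admissible on $S_V$ and $g$ a basic map. Each $g_*(L^\circ/l^r)$ is a
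successive extension of complexes $g_*\cG$ with $\cG\in\Sigma_S$. So its
formation commutes with restriction to the fibres, and on each $S'_V$
its cohomology sheaves are lisse with constituents in $\Sigma_{S'}$.
Passing to the limit over $r$, we see that $g_*L$ is admissible and
commutes with restriction to the fibres.

In particular the cone of $i_{S!}L\to i_{S*}L$ is admissible. It is
supported on strata of smaller dimension, so by induction the $i_{S*}L$
also generate the category of admissible complexes. On these generators
we have just proved (a) for $i_*$ and $\pi_*$. The case of $i^!$ follows
from the localization triangle.

(b) Using both sets of generators, it suffices to consider
$\Hom(i_{S!}L,\,i_{S'*}L'[k])$. Over $V$ and on each fibre this group is
$0$ for $S\ne S'$, and is $H^k(S,L^\vee\otimes L')$ for $S=S'$. Now
apply (S2).
\end{proof}

\subsection{Proof of Lemma \ref{modellemma}}
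The isomorphism $\Gamma^{(p')}\simeq\pi_1(U_s)^{(p')}$ is given by (S1).
By (S1) and \ref{Sigma}(i), a lift $\rho$ defines an admissible sheaf on
$U_V$. Starting from this sheaf, form $K$, $I_S^k$ and $K^\sharp$ over
$V$, with (\ref{deligne}) as the definition of $\IC$. By Lemma
\ref{adm}(a) they are admissible and restrict to the objects of the same
name on both fibres. By (S1), $I_S^k$ is semisimple on one fibre if and
only if it is so on the other. By Lemma \ref{adm}(b) the same is true of
the condition $K\simeq K^\sharp$.

Over $\BC$, passage to the classical topology is fully faithful on
$\bar\BQ_l$-complexes and commutes with the standard operations
(\cite{BBD}, 6.1.2). It does not affect the semisimplicity of a lisse
sheaf, because $\pi_1(S(\BC))$ is dense in $\pi_1(S_\BC)$. We conclude
by Lemma \ref{criterion}. \hfill\qedsymbol

\section{The hard Lefschetz theorem} \label{lefschetz}

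From now on we work only over $\BC$, and we assume Dec($n$).

\subsection{Proof of Lemma \ref{HLlemma}}
The statement is local on $Y$, and $u$ may be replaced by a positive
multiple. So we may assume that $X$ is closed in $Y\times\BP^r$ and
$u=c_1(\cO(1))$. Let $\tilde X\subset X\times\BA^{(r+1)k}$ be the total
space of the vector bundle $\cO(-1)^{\oplus k}$ on $X$, with zero
section $e:X\to\tilde X$. Let $\tilde M$ be the pull-back of $M[k]$ to
$\tilde X$. It is an irreducible perverse sheaf of rank $n$. The
projection
$$c:\tilde X\to Y\times\BA^{(r+1)k}$$
is proper, so $K=c_*\tilde M$ is semisimple.

Let $i$ be the inclusion of $Y\times\{0\}$. Over the complement of
$Y\times\{0\}$ the map $c$ is injective, so $K$ is perverse there. Hence
$K=P\oplus i_*K'$, where $P$ is a perverse sheaf with no subobject or
quotient supported on $Y\times\{0\}$. Since $\pH^0i^!P=\pH^0i^*P=0$, the
natural map
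\begin{equation} \label{form}
\pH^0i^!K\to\pH^0i^*K
\end{equation}
is an isomorphism.

The preimage of $Y\times\{0\}$ is the zero section. By proper base
change, $i^!K\to i^*K$ is the image under $\pi_*$ of the natural map
$$M[-k]=e^!\tilde M\to e^*\tilde M=M[k].$$
This map is multiplication by the Euler class $(-u)^k$ of the bundle. So
(\ref{form}) is $(-u)^k:\pH^{-k}\pi_*M\to\pH^k\pi_*M$. \hfill\qedsymbol

\section{Nearby cycles} \label{nearby}

\subsection{} \label{prim}
For an object $\Psi$ of an abelian category with a nilpotent
endomorphism $N$, put
$$P_k(\Psi)=(\Ker N\cap\im N^k)/(\Ker N\cap\im N^{k+1}),\qquad k\ge0.$$
These are the primitive parts of the monodromy filtration, so
$\gr^W\Psi\simeq\bigoplus_kP_k(\Psi)^{\oplus(k+1)}$ if we forget the
grading (\cite{D2}, 1.6.4--1.6.6). It is immediate that
\begin{equation} \label{shift}
P_0(\Psi)=\im(\Ker N\to\Coker N),\qquad P_{k+1}(\Psi)=P_k(N\Psi).
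\end{equation}

Decompose $\Psi_fM$ into the generalized eigenspaces $\Psi_{f,\lambda}M$
of $T$, on which $N=\lambda^{-1}T-1$. We have to show that every
$P_k(\Psi_{f,\lambda}M)$ is semisimple. We shall find $P_0$ in a direct
image from a conic bundle over $X$, and pass from $k$ to $k+1$ by adding
a square to $f$.

\subsection{} \label{recall}
Let $i:D\to X$ be the inclusion of $f^{-1}(0)$. If $M$ is supported on
$D$ then $\Psi_fM=0$, so assume that it is not. Being irreducible, $M$
is then an intermediate extension from $X\setminus D$. Therefore
$i^*M[-1]$ and $i^!M[1]$ are perverse (\cite{BBD}, 4.1.10--4.1.12).

For a complex $\cK$ of sheaves on $\BC$ put
$$h(\cK)=i^*\RHHom(f^*\cK,M)[-1].$$
Let $F_0$ and $F_{\BC^*}$ be the constant sheaves on $\{0\}$ and
$\BC^*$, extended by zero to $\BC$, and let $\cE=\exp_!F$. Then
$h(F)=i^*M[-1]$ and $h(F_0[-2])=i^!M[1]$, while $h(\cE)=\Psi_fM$ by
definition (\cite{KS}, \S8.6). The exact sequences
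$$0\to\cE\xrightarrow{T-1}\cE\to F_{\BC^*}\to0,\qquad
0\to F_{\BC^*}\to F\to F_0\to0$$
give distinguished triangles
$$h(F_{\BC^*})\to\Psi_fM\xrightarrow{T-1}\Psi_fM,\qquad
i^*M[-1]\to h(F_{\BC^*})\to i^!M .$$
Taking perverse cohomology, we get the usual identifications
\begin{equation} \label{kercoker}
i^*M[-1]=\Ker(T-1),\qquad i^!M[1]=\Coker(T-1).
\end{equation}
These are also the kernel and cokernel of $N$ on $\Psi_{f,1}M$. By
construction, the maps $\Ker(T-1)\to\Psi_fM\to\Coker(T-1)$ are obtained
by applying $h$ to morphisms $F_0[-2]\to\cE\to F$. So
\begin{equation} \label{P0}
P_0(\Psi_{f,1}M)=\im h(\gamma)\quad\text{for some }
\gamma\in\Hom(F_0[-2],F)=H^2_{\{0\}}(\BC,F).
\end{equation}
The last space is one-dimensional.

\subsection{Lemma} \label{conic}
{\it If $M$ is irreducible of rank $n$, then $P_0(\Psi_{f,\lambda}M)$ is
semisimple.}

\begin{proof}
Tensor $M|_{X\setminus D}$ with the pull-back of a rank one local system
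on $\BC^*$ and take the intermediate extension. This preserves
irreducibility and the rank, and multiplies $T$ by any prescribed
nonzero scalar. So we may assume that $\lambda=1$.

Let $Q$ be the blow-up of $\BC\times\BP^1$ at a point over $0$. The
projection $b:Q\to\BC$ is proper, and it is smooth except at the node
$\nu$ of $b^{-1}(0)$. We have the trace map $\tr:b_*F\to F[-2]$, and the
class of the exceptional curve gives a morphism
$\varepsilon:F_0[-2]\to b_*F$. The composition
$$F_0[-2]\otimes F_0[-2]\xrightarrow{\varepsilon\otimes\varepsilon}
b_*F\otimes b_*F\xrightarrow{\cup}b_*F\xrightarrow{\tr}F[-2]$$
is an element $\delta\in H^2_{\{0\}}(\BC,F)$. It is nonzero because the
exceptional curve has self-intersection $-1$. So $\gamma$ is a multiple
of $\delta$, and by (\ref{P0}) it suffices to show that $\im h(\delta)$
is semisimple.

Let $\pi:X'\to X$ be the base change of $b$ by $f$. By proper base
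change $\pi_*F=f^*b_*F$, and we have
$$\pi_*\pi^*M=M\otimes\pi_*F,\qquad\pi_*\pi^!M=\RHHom(\pi_*F,M).$$
The trace gives a morphism $\pi_*\pi^*M\to M[-2]$, and hence by
adjunction a morphism
$$a:\pi^*M[1]\to\pi^!M[-1].$$
Its direct image $\pi_*a$ is induced by the pairing $\tr\circ\,\cup$ on
$\pi_*F$. Consider the composition
\begin{equation} \label{factor}
i_*i^*M[-1]\xrightarrow{\ \varepsilon\ }\pi_*\pi^*M[1]
\xrightarrow{\pi_*a}\pi_*\pi^!M[-1]\xrightarrow{\ \varepsilon^*\ }
i_*i^!M[1].
\end{equation}
Write $F_D=f^*F_0$. Up to shift and sign, (\ref{factor}) is the morphism
$M\otimes F_D\to\RHHom(F_D,M)[2]$ adjoint to
$\id\otimes f^*\delta:M\otimes F_D\otimes F_D\to M[2]$. As
$F_D\otimes F_D=F_D$, this means that (\ref{factor}) equals
$\pm i_*h(\delta)$.

We claim that $a$ factors through an irreducible perverse sheaf $M'$ of
rank $n$. Put $D'=D\times\{\nu\}\subset X'$. Outside $D'$ the map $\pi$
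is smooth of relative dimension $1$, so there $\pi^*M[1]$ is perverse
and $a$ is the Poincar\'e duality isomorphism. The map $\pi$ identifies
$D'$ with $D$. The $*$-restriction of $\pi^*M[1]$ to $D'$ is therefore
$i^*M[1]$, which lies in perverse degree $-2$. Likewise the
$!$-restriction of $\pi^!M[-1]$ is $i^!M[-1]$, which lies in perverse
degree $2$. Consequently:
\begin{itemize}
\item $\pi^*M[1]\in\pD^{\le0}$, and its $\pH^0$ has no nonzero quotient
supported on $D'$;
\item $\pi^!M[-1]\in\pD^{\ge0}$, and its $\pH^0$ has no nonzero
subobject supported on $D'$.
\end{itemize}
So $a$ factors through $M':=\im\pH^0(a)$, and $M'$ is the intermediate
extension of $\pi^*M[1]|_{X'\setminus D'}$. Smooth pull-back commutes
with intermediate extension. Hence $M'$ is also the intermediate
extension of the perverse sheaf $M|_{X\setminus D}\boxtimes F[1]$ on
$\pi^{-1}(X\setminus D)=(X\setminus D)\times\BP^1$. The latter is
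irreducible of rank $n$, which proves the claim.

Apply $\pH^0$ to (\ref{factor}), whose two ends are perverse. We find
that $i_*h(\delta)$ factors through $\pH^0\pi_*M'$, which is semisimple
by Dec($n$). The image of $i_*h(\delta)$ is a subquotient of it, and so
is semisimple as well.
\end{proof}

\subsection{Proof of Lemma \ref{Psilemma}}
We show by induction on $k$ that $P_k(\Psi_{f,\lambda}M)$ is semisimple
for all $X$, $f$, $\lambda$ and all irreducible $M$ of rank $n$. The
case $k=0$ is Lemma \ref{conic}. For the step from $k$ to $k+1$ we may
twist as before and assume that $\lambda=1$.

On $X\times\BA^1$ consider the function $\tilde f=f+x^2$ and the
perverse sheaf $\tilde M=M\boxtimes F[1]$, which is irreducible of rank
$n$. The Sebastiani--Thom theorem (\cite{Ma}, main theorem and Lemma
1.1) says that $\Phi_{\tilde f}\tilde M$ is supported on $D\times\{0\}$
and is isomorphic there to $\Phi_fM\boxtimes\Phi_{x^2}(F[1])$,
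compatibly with monodromy. The second factor is one-dimensional with
monodromy $-1$. So $\Phi_{\tilde f}\tilde M$ is $\Phi_fM$ with monodromy
$-T$.

The triangle $i^*M[-1]\to\Psi_fM\to\Phi_fM$ and (\ref{kercoker}) give
$\Phi_fM=\Psi_fM/\Ker(T-1)$, and the same holds for $\tilde M$ and
$\tilde f$. Passing to generalized eigenspaces, we obtain isomorphisms
commuting with $N$:
$$\Psi_{\tilde f,-1}\tilde M\simeq\Phi_{\tilde f,-1}\tilde M\simeq
\Phi_{f,1}M\simeq\Psi_{f,1}M/\Ker N\simeq N\Psi_{f,1}M .$$
By (\ref{shift}),
$P_{k+1}(\Psi_{f,1}M)\simeq P_k(\Psi_{\tilde f,-1}\tilde M)$, and this is
semisimple by the induction hypothesis. \hfill\qedsymbol

\begin{thebibliography}{SGA1}

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne,
{\it Faisceaux pervers}, Ast\'erisque {\bf 100} (1982).

\bibitem[BK]{BK} G.~B\"ockle, C.~Khare, {\it Mod $l$ representations of
arithmetic fundamental groups II: a conjecture of A.~J.~de Jong},
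Compositio Math. {\bf 142} (2006), 271--294.

\bibitem[BW]{BW} N.~Budur, B.~Wang, {\it Absolute sets and the
Decomposition Theorem}, arXiv:1702.06267.

\bibitem[C]{C} J.~W.~S.~Cassels, {\it An embedding theorem for fields},
Bull. Austral. Math. Soc. {\bf 14} (1976), 193--198.

\bibitem[dCM]{dCM} M.~A.~de Cataldo, L.~Migliorini, {\it The
decomposition theorem, perverse sheaves and the topology of algebraic
maps}, Bull. Amer. Math. Soc. {\bf 46} (2009), 535--633.

\bibitem[D1]{D1} P.~Deligne, {\it Th\'eor\`emes de finitude en
cohomologie $l$-adique}, with an appendix by L.~Illusie, in: SGA
$4\frac12$, Lecture Notes in Math. {\bf 569}, Springer, 1977.

\bibitem[D2]{D2} P.~Deligne, {\it La conjecture de Weil II}, Publ. Math.
IHES {\bf 52} (1980), 137--252.

\bibitem[D3]{D3} P.~Deligne, {\it Finitude de l'extension de $\BQ$
engendr\'ee par des traces de Frobenius, en caract\'eristique finie},
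Moscow Math. J. {\bf 12} (2012), 497--514.

\bibitem[Dr]{Dr} V.~Drinfeld, {\it On a conjecture of Kashiwara}, Math.
Res. Lett. {\bf 8} (2001), 713--728.

\bibitem[G]{G} D.~Gaitsgory, {\it On de Jong's conjecture}, Israel J.
Math. {\bf 157} (2007), 155--191.

\bibitem[dJ]{dJ} A.~J.~de Jong, {\it A conjecture on arithmetic
fundamental groups}, Israel J. Math. {\bf 121} (2001), 61--84.

\bibitem[dJE]{dJE} A.~J.~de Jong, H.~Esnault, {\it Integrality of the
Betti moduli space}, arXiv:2211.03857.

\bibitem[K]{K} M.~Kashiwara, {\it Semisimple holonomic
$\mathcal D$-modules}, in: Topological field theory, primitive forms and
related topics, Progr. Math. {\bf 160}, Birkh\"auser, 1998, 267--271.

\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, {\it Sheaves on manifolds},
Springer, 1990.

\bibitem[L]{L} L.~Lafforgue, {\it Chtoucas de Drinfeld et correspondance
de Langlands}, Invent. Math. {\bf 147} (2002), 1--241.

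\bibitem[Ma]{Ma} D.~Massey, {\it The Sebastiani--Thom isomorphism in the
derived category}, Compositio Math. {\bf 125} (2001), 353--362;
numbering as in arXiv:math/9908101.

\bibitem[Mo]{Mo} T.~Mochizuki, {\it Asymptotic behaviour of tame
harmonic bundles and an application to pure twistor $D$-modules}, Mem.
Amer. Math. Soc. {\bf 185} (2007), nos.~869, 870.

\bibitem[N]{N} K.~Nakamoto, {\it Representation varieties and character
varieties}, Publ. RIMS {\bf 36} (2000), 159--189.

\bibitem[Sa]{Sa} C.~Sabbah, {\it Polarizable twistor
$\mathcal D$-modules}, Ast\'erisque {\bf 300} (2005).

\bibitem[SGA1]{SGA1} A.~Grothendieck, M.~Raynaud, {\it Rev\^etements
\'etales et groupe fondamental}, Lecture Notes in Math. {\bf 224},
Springer, 1971.

\bibitem[V]{V} J.-L.~Verdier, {\it Stratifications de Whitney et
th\'eor\`eme de Bertini--Sard}, Invent. Math. {\bf 36} (1976), 295--312.

\bibitem[WY]{WY} C.~Wei, R.~Yang, {\it Cohomology of semisimple local
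systems and the Decomposition theorem}, arXiv:2109.11578.

\bibitem[W]{W} X.~Wen, {\it Cyclic covers, perverse sheaves and the
decomposition theorem}, arXiv:2612.50960.

\bibitem[Z]{Z} B.~Zurbuchen, {\it Spreading out perverse sheaves},
arXiv:2610.06707.

\end{thebibliography}

\end{document}
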